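\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Edge coloring models from reflection positivity,\\ one color at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We give a short elementary proof of B.~Szegedy's theorem that the
partition functions of real edge coloring models are exactly the
multiplicative, edge reflection positive graph parameters. It uses
neither invariant theory nor real algebraic geometry.
\end{abstract}

\section{Introduction}

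Many partition functions of statistical physics, and many counting
functions of combinatorics, have the following shape. Each edge of a
graph takes one of $d$ colors, each vertex receives a weight determined
by the colors around it, and the product of these weights is summed
over all colorings. The table of weights is called an {\bf edge
coloring model}, or a vertex model in the language of P.~de la Harpe
and V.~F.~R.~Jones \cite{HJ}. The resulting graph parameter is {\bf
multiplicative} over disjoint unions. If the weights are real, it is
also {\bf edge reflection positive}: a linear combination of graphs
with dangling edges, glued to a copy of itself, has a nonnegative
value. M.~H.~Freedman, L.~Lov\'asz and A.~Schrijver \cite{FLS}
characterized the models in which vertices are colored, and conjectured
an analogue for edges. B.~Szegedy \cite{Sz} settled their conjecture by
showing that the two properties above already force the existence of a
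model (theorem \ref{main}). This paper gives a new proof of his theorem.

The earlier proofs known to us describe the model as a real solution of
a system of invariant polynomial equations. Szegedy first shows, by an
eigenvalue computation, that the would-be number of colors $d$ is an
integer. He then transfers the parameter to a ring of polynomials, and
identifies this ring by Weyl's first fundamental theorem for the
orthogonal group. Generalized Brauer algebras give positivity on
averaged squares, and the Positivstellensatz and a limit argument give
the solution. Schrijver \cite{S1} found a somewhat shorter proof, under
a weaker positivity hypothesis, which combines the first fundamental
theorem with the theorem of C.~Procesi and G.~Schwarz \cite{PS} on
orbit spaces. For accounts and extensions of these methods see
\cite{L,RSS,S2}. Complex models were characterized in \cite{DGLRS,S3},
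again through invariant theory. Recently W.~Whistler \cite{W}
characterized mixed models by means of a theorem of P.~Deligne on
tensor categories.

We construct the colors instead of solving for the weights. Gluing
defines a scalar product on combinations of graphs with one dangling
edge. If this space contains $d$ orthonormal vectors, then they can
serve as colors and the weights can be read off. The difficulty is that
it may contain too few. We therefore allow a new kind of vertex of
degree one, called a {\bf pin}, and evaluate graphs with pins as if the
pin were a random unit vector. This is an explicit sum over matchings,
and it preserves reflection positivity. It destroys multiplicativity,
but passing to an extreme point restores it. In this way we gain one
more orthonormal vector as long as we have fewer than $d$, and the
integrality of $d$ comes out as a by-product. Beyond linear algebra,
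the only fact we use is that a countable product of closed bounded
intervals is compact.

The ingredients have well known ancestors. Enlarging a structure so as
to split off trivial summands one by one is the strategy of Deligne's
characterization of Tannakian categories \cite[\S7]{D}. Its counterpart
in the presence of positivity is the duality theorem of S.~Doplicher
and J.~E.~Roberts \cite{DR}; see \cite{MW} for the use of such
categorical methods with reflection positive field theories. The sum
over matchings is Wick's formula, and our proof of its positivity is
the Wiener chaos expansion \cite{J} written with graphs. Averaging over
a sphere of formal dimension is familiar from $O(n)$ loop models (see
\cite{BR}). The extreme point step adapts the classical proof that pure
states of commutative algebras are multiplicative
\cite[Chapter 11]{R}; a related description of vertex reflection
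positive parameters as mixtures of multiplicative ones is in \cite{LS}.
What we contribute is the combination of these ideas into a direct
proof. No result of the works just cited is assumed.

\section{Graphs, models and pins}

The first three subsections recall the setting of \cite{Sz}.

\subsection{Quantum graphs}

Graphs are finite and may have loops, multiple edges and {\it circles},
which are closed edges without a vertex. We write $\bigcirc$ for a
single circle and $\GG$ for the countable set of graphs up to
isomorphism. Disjoint union is written as a product, with the empty
graph $\emptyset$ as its unit. The finite formal real linear
combinations of graphs, called {\it quantum graphs}, form a commutative
algebra $\QQ$. A {\it graph parameter} is a function $f:\GG\to\R$,
always extended linearly to $\QQ$. It is {\it multiplicative} if
$f(\emptyset)=1$ and $f(GH)=f(G)f(H)$ for all $G,H$.

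\subsection{Gluing and reflection positivity}

Let $\GG_k$ be the set of graphs in which $k$ vertices of degree one
are labeled $1,\dots,k$. These are called {\it open ends} and no longer
count as vertices. Let $\QQ_k$ be the real vector space with basis
$\GG_k$.

To {\it join} two points of degree one is to identify them and then
smooth away the resulting point, so that their edges merge. If they are
the two ends of one edge, this edge becomes a circle. Viewing graphs as
topological spaces, one sees that several joinings can be done in any
order. For $F,H\in\GG_k$, the {\it gluing} $g(F,H)\in\GG$ arises from
disjoint copies of $F$ and $H$ by joining equally labeled open ends.
For $F\in\GG_k$ and $F'\in\GG_l$, let $F\otimes F'\in\GG_{k+l}$ be
their disjoint union with the labels of $F'$ increased by $k$. We
extend both operations bilinearly. They satisfy
\begin{equation}\label{prod}
g(F\otimes F',H\otimes H')=g(F,H)\,g(F',H').
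\end{equation}
Let $I\in\GG_2$ be a single edge between two open ends. Then
\begin{equation}\label{edge}
g(I,I)=\bigcirc,\qquad g(I,u\otimes u)=g(u,u)\quad(u\in\QQ_1).
\end{equation}

Quantum graphs of the form $g(H,H)$, with $H\in\QQ_k$ and $k\ge0$, are
called {\it reflection symmetric}. By (\ref{prod}), a product of two of
them is again reflection symmetric. A parameter is {\it edge reflection
positive} if it is nonnegative on all of them.

\subsection{Szegedy's characterization theorem}

Let $d\in\N=\{0,1,2,\dots\}$ and $[d]=\{1,\dots,d\}$. An {\it edge
coloring model} with $d$ colors is a function $t:\N^d\to\R$. Its {\it
partition function} is the graph parameter
\[
t(G)=\sum_{\psi:E(G)\to[d]}\ \prod_{v\in V(G)}t(v_\psi).
\]
Here the $i$-th coordinate of $v_\psi\in\N^d$ counts the edge ends of
color $i$ at $v$, so a loop contributes two. Circles are colored like
other edges, and thus $t(\bigcirc)=d$.

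\begin{prop}
Every partition function is multiplicative and edge reflection
positive.
\end{prop}

\begin{proof}
Multiplicativity is clear. For $F\in\GG_k$ and $\chi:[k]\to[d]$, define
$t_\chi(F)$ by the sum above, restricted to the colorings in which the
edge at each open end $i$ has color $\chi(i)$. Then
$t(g(F,F'))=\sum_\chi t_\chi(F)t_\chi(F')$. Extending $t_\chi$
linearly, we get $t(g(H,H))=\sum_\chi t_\chi(H)^2\ge0$ for $H\in\QQ_k$.
\end{proof}

\begin{theorem}[Szegedy \cite{Sz}]\label{main}
Every multiplicative, edge reflection positive graph parameter
$f:\GG\to\R$ is the partition function of an edge coloring model
$t:\N^d\to\R$ for some $d\in\N$.
\end{theorem}

\subsection{Graphs with pins}

For $p\in\N$, let $\GG^p$ be the set of graphs in which some vertices
of degree one are marked as {\it pins}, each with a {\it type} in
$[p]$. Any number of pins may have the same type, and isomorphisms must
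preserve pins and their types. Thus
$\GG=\GG^0\subset\GG^1\subset\cdots$, and all these sets are countable.
We define $\QQ^p$, $\GG^p_k$ and $\QQ^p_k$ as before. Pins are not open
ends, and gluing leaves them alone. The identities (\ref{prod}) and
(\ref{edge}) and the two properties of parameters carry over unchanged.

Call a parameter $f$ on $\GG^p$ {\it good} if it is multiplicative and
edge reflection positive. In that case
\[
\ip{F}{H}_f=f(g(F,H))
\]
is a positive semidefinite symmetric bilinear form on each $\QQ^p_k$,
and (\ref{prod}) gives
\begin{equation}\label{tensor}
\ip{F\otimes F'}{H\otimes H'}_f=\ip{F}{H}_f\,\ip{F'}{H'}_f .
\end{equation}

\section{Two examples and a question}

This section only motivates the proof, which does not depend on it.

\subsection{Why pins are needed}

Take a model that gives weight $0$ to every vertex of odd degree. A
graph with exactly one open end always has such a vertex, so the form
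on $\QQ_1$ vanishes identically, however large $d$ is. The colors
cannot be found in $\QQ_1$.

On the other hand, for any model, each unit vector $a\in\R^d$ extends
the partition function to a good parameter $h_a$ on $\GG^1$: give a pin
the weight $a_i$ when its edge has color $i$. An edge from an open end
to a pin now has norm $1$.

\subsection{A random pin}

The definition of $h_a$ needs the weights, but its average over the
unit sphere does not. Indeed, for even $n$ the average of
$a_{i_1}\cdots a_{i_n}$ is the number of perfect matchings of $[n]$
that pair only positions with equal indices, divided by
$d(d+2)\cdots(d+n-2)$. For odd $n$ it is $0$. So the average of
$h_a(G)$ can be computed from the graphs obtained by joining the pins
of $G$ in pairs. This is the formula that we shall imitate.

The average need not be multiplicative. Consider the model counting
perfect matchings, where $d=2$ and $t(s_1,s_2)$ is $1$ for $s_1=1$ and
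$0$ otherwise. If $G$ is an edge between an ordinary vertex and a pin,
then $h_a(G)=a_1$. Thus $G$ has average $0$, while $G^2$ has average
$1/2$.

\subsection{A question}

The theorems of \cite{S1} and \cite{RSS} assume positivity only for a
restricted kind of gluing. Our argument uses the hypothesis of theorem
\ref{main} as it stands, and does not give these refinements.

\begin{question}
Can these refinements also be proved by adjoining pins, without the
Procesi--Schwarz theorem?
\end{question}

\section{Proof of the theorem}

We prove the following lemma in subsections \ref{sphere} and
\ref{extreme}, and then deduce theorem \ref{main} from it. The number
$d$ in the lemma is not assumed to be an integer.

\begin{lemma}\label{ext}
Let $f$ be a good parameter on $\GG^p$ with $d=f(\bigcirc)>0$, and let
$P\in\QQ^p_2$. Let $z\in\GG^{p+1}_1$ be a single edge from an open end
to a pin of type $p+1$. Then $f$ extends to a good parameter $h$ on
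$\GG^{p+1}$ such that
\[
\ip{P}{z\otimes z}_h\ \ge\ \ip{P}{I}_f/d .
\]
\end{lemma}

Call the pins of type $p+1$ {\it new}, and let $Z=g(z,z)$ be a single
edge between two new pins. Let $K$ be the set of all edge reflection
positive parameters $h$ on $\GG^{p+1}$ such that
\begin{equation}\label{K}
h(\emptyset)=1,\qquad h(AX)=f(A)h(X),\qquad h(ZX)=h(X)
\end{equation}
for all $A\in\GG^p$ and $X\in\GG^{p+1}$. Every member of $K$ extends
$f$. The set $K$ is convex and closed under pointwise convergence.

\subsection{Averaging over a formal sphere}\label{sphere}

\begin{lemma}\label{avg}
There is a $\sigma\in K$ with $\sigma(g(P,z\otimes z))=\ip{P}{I}_f/d$.
\end{lemma}

\begin{proof}
For $G\in\GG^{p+1}$ and a perfect matching $M$ on the set of its new
pins, let $G_M\in\GG^p$ be the result of joining the matched pairs. Put
\[
w(G)=\sum_M f(G_M).
\]
Then $w(\emptyset)=1$ and $w(AG)=f(A)w(G)$ for $A\in\GG^p$.

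We first show that $w$ is edge reflection positive. Given
$F\in\GG^{p+1}_k$ and $r\ge0$, choose a sequence of $r$ distinct new
pins of $F$ and a perfect matching on its other new pins. Turn the pins
of the sequence into open ends $k+1,\dots,k+r$, and join the matched
pairs. Let $D_rF\in\QQ^p_{k+r}$ be the sum of the resulting graphs over
all choices, and extend $D_r$ linearly. Making one choice for $F$ and
one for $F'$ is the same as giving a perfect matching on the new pins
of $g(F,F')$ with exactly $r$ pairs between $F$ and $F'$, together with
an ordering of these $r$ pairs. Hence
\[
w(g(F,F'))=\sum_{r\ge0}\frac1{r!}\,\ip{D_rF}{D_rF'}_f ,
\]
where only finitely many terms are nonzero. By bilinearity,
$w(g(H,H))\ge0$ for every $H\in\QQ^{p+1}_k$.

Next, if $G$ has $n$ new pins, then
\begin{equation}\label{rec}
w(ZG)=(d+n)\,w(G).
\end{equation}
Indeed, a matching that pairs the two pins of $Z$ turns $Z$ into a
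circle, so these matchings contribute $d\,w(G)$. Any other matching
pairs the first pin of $Z$ with a pin $x$ of $G$ and the second with a
pin $y$, and this has the same effect as pairing $x$ with $y$. Each
matching for $G$ arises in this way $n$ times, once for each $x$.

For a graph $G$ with $n$ new pins, set $\sigma(G)=0$ if $n$ is odd, and
\[
\sigma(G)=w(G)/c_n,\qquad c_n=d(d+2)\cdots(d+n-2)>0,
\]
if $n$ is even, where $c_0=1$. Since $c_{n+2}=(d+n)c_n$, equation
(\ref{rec}) gives $\sigma(ZG)=\sigma(G)$. So $\sigma$ satisfies
(\ref{K}).

To see that $\sigma$ is edge reflection positive, let
$H\in\QQ^{p+1}_k$. Adding a disjoint copy of $Z$ to one of the graphs
in $H$ does not change $\sigma(g(H,H))$. We may therefore assume that
$H=H_0+H_1$, where for some $N$ every graph in $H_i$ has exactly $N+i$
new pins. The graphs in $g(H_0,H_1)$ have an odd number of new pins, so
\[
\sigma(g(H,H))=\frac{w(g(H_0,H_0))}{c_{2N}}
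+\frac{w(g(H_1,H_1))}{c_{2N+2}}\ \ge\ 0 .
\]
Thus $\sigma\in K$. Finally, each graph in $g(P,z\otimes z)$ has exactly
two new pins, joining them gives $g(P,I)$, and $c_2=d$.
\end{proof}

\subsection{Restoring multiplicativity}\label{extreme}

Recall that a point of $K$ is {\it extreme} if it is not the midpoint
of two distinct points of $K$.

\begin{lemma}\label{mult}
The set $K$ is compact in the product topology, and its extreme points
are multiplicative.
\end{lemma}

\begin{proof}
Fix $G\in\GG^{p+1}$ with $n$ new pins. Turning these into open ends, in
any order, gives $F\in\GG^p_n$ with $G=g(F,z^{\otimes n})$. The two
quantum graphs
\[
R_\pm=g(F\pm z^{\otimes n},F\pm z^{\otimes n})=g(F,F)+Z^n\pm2G
\]
are reflection symmetric. Put $b=\ip{F}{F}_f+1\ge1$. By (\ref{K}),
every $h\in K$ satisfies
\begin{equation}\label{R}
h(R_\pm X)=b\,h(X)\pm2h(GX)\qquad(X\in\QQ^{p+1}).
\end{equation}
Taking $X=\emptyset$ and using $h(R_\pm)\ge0$, we get $|h(G)|\le b/2$.
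As $b$ does not depend on $h$, the set $K$ is a closed subset of a
product of closed bounded intervals. So it is compact.

For $h\in K$ define two parameters $h_+$ and $h_-$ by
\[
h_\pm(X)=h(X)\pm\frac{h(GX)-h(G)h(X)}{b}
=\frac{h(R_\pm X)+h(R_\mp)h(X)}{2b},
\]
where the second equality follows from (\ref{R}). The first expression
shows that $h_\pm$ satisfies (\ref{K}). The second shows that
$h_\pm(X)\ge0$ when $X$ is reflection symmetric, because $R_\pm X$ is
then reflection symmetric too. So $h_\pm\in K$, and $h$ is their
midpoint. If $h$ is extreme, then $h_+=h_-$, which says that
$h(GX)=h(G)h(X)$ for all $X$.
\end{proof}

\begin{proof}[Proof of lemma \ref{ext}]
By lemmas \ref{avg} and \ref{mult}, it is enough to find an extreme
point of $K$ that maximizes the value at $Q_0=g(P,z\otimes z)$. List
the graphs of $\GG^{p+1}$ as $Q_1,Q_2,\dots$. Put $K_0=K$, and let
$K_{j+1}$ consist of those $h\in K_j$ for which $h(Q_j)$ is largest.
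These sets are nested, nonempty and compact, so they have a common
point $h$. If $h$ is the midpoint of $h',h''\in K$, then by induction
$h'$ and $h''$ lie in every $K_j$. They therefore agree on every graph,
and $h$ is extreme.
\end{proof}

\subsection{Finding the colors}

From now on $f$ is a parameter as in theorem \ref{main}, and
$d=f(\bigcirc)$. A {\it frame of size $m$} consists of a good extension
$h$ of $f$ to some $\GG^p$, together with $u_1,\dots,u_m\in\QQ^p_1$
such that $\ip{u_i}{u_j}_h=\delta_{ij}$. The parameter $f$ itself is a
frame of size $0$. To a frame we associate
\[
P=I-\sum_{i=1}^m u_i\otimes u_i\ \in\ \QQ^p_2 .
\]
By (\ref{edge}) and (\ref{tensor}) we have $\ip{I}{I}_h=d$,
$\ip{I}{u_i\otimes u_i}_h=1$ and
$\ip{u_i\otimes u_i}{u_j\otimes u_j}_h=\delta_{ij}$. Therefore
\begin{equation}\label{bessel}
\ip{P}{P}_h=\ip{P}{I}_h=d-m .
\end{equation}

\begin{lemma}\label{frame}
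The number $d$ is a nonnegative integer, and there is a frame of
size $d$.
\end{lemma}

\begin{proof}
By (\ref{bessel}), every frame has size at most $d$. Choose a frame
$h,u_1,\dots,u_m$ of largest size, and suppose that $m<d$. Then $d>0$,
and lemma \ref{ext}, applied to $h$ and $P$, gives a good extension
$h'$ of $h$ with $\ip{P}{z\otimes z}_{h'}\ge(d-m)/d>0$. The $u_i$ are
still orthonormal for $h'$. The vector $u=z-\sum_i\ip{z}{u_i}_{h'}u_i$
is orthogonal to all of them, and by (\ref{edge}) and (\ref{tensor}),
\[
\ip{u}{u}_{h'}=\ip{z}{z}_{h'}-\sum_{i=1}^m\ip{z}{u_i}_{h'}^2
=\ip{P}{z\otimes z}_{h'}>0 .
\]
Normalizing $u$ gives a frame of size $m+1$, a contradiction. So $m=d$.
\end{proof}

\subsection{Reading off the weights}

\begin{proof}[Proof of theorem \ref{main}]
Take a frame $h,u_1,\dots,u_d$ of size $d$. Let $S_n\in\GG_n$ be the
star with one vertex and $n$ open ends. For $s\in\N^d$ put
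\[
t(s)=\ip{S_{s_1+\dots+s_d}}
{\,u_1^{\otimes s_1}\otimes\dots\otimes u_d^{\otimes s_d}}_h ,
\]
where an empty tensor product means $\emptyset$. A star is unchanged
when its open ends are relabeled, so the order of the tensor factors
does not matter.

Both $f$ and the partition function of $t$ are multiplicative and have
value $d$ on a circle. It remains to compare them on a graph $G\in\GG$
without circles. Number its edges $1,\dots,k$, and cut edge $j$ in the
middle into two pieces with open ends $2j-1$ and $2j$. This gives a
graph $F\in\GG_{2k}$ with $G=g(F,I^{\otimes k})$, consisting of one
star for each vertex of $G$.

By (\ref{bessel}) we have $\ip{P}{P}_h=0$. The Cauchy--Schwarz
inequality then gives $\ip{Y}{P}_h=0$, that is,
\begin{equation}\label{cut}
\ip{Y}{I}_h=\sum_{i=1}^d\ip{Y}{u_i\otimes u_i}_h
\qquad\text{for all }Y\in\QQ^p_2 .
\end{equation}
We apply (\ref{cut}) to the $k$ factors $I$ in
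$f(G)=\ip{F}{I^{\otimes k}}_h$, one after the other. Each time, $Y$ is
obtained by gluing the other $k-1$ factors to $F$. The result is
\[
f(G)=\sum_{\psi:[k]\to[d]}
\Bigl\langle F,\ \bigotimes_{j=1}^k
\bigl(u_{\psi(j)}\otimes u_{\psi(j)}\bigr)\Bigr\rangle_h .
\]
In the term belonging to $\psi$, the star of a vertex $v$ is glued to
one copy of $u_i$ for each edge end of color $i$ at $v$. Since $h$ is
multiplicative, this term equals $\prod_{v\in V(G)}t(v_\psi)$. Hence
$f(G)=t(G)$. The case $d=0$ is included: the sum is then empty unless
$G$ has no edges.
\end{proof}

\end{document}
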